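\documentclass[12pt]{article}
\usepackage{amssymb}

\def\cc{{\mathfrak c}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}
\def\om{\omega}
\def\al{\alpha}
\def\del{\delta}
\def\eps{\varepsilon}
\def\diag{\Delta}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\sig{\sigma}
\def\GG{{\mathcal G}}
\def\cl#1{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}
{On powers of spaces and unions of metrizable subspaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: We construct in ZFC a nonmetrizable regular Lindel\"of space
whose square is covered by two metrizable subspaces. This settles a
problem of Balogh, Gruenhage, and Tkachuk, which Miller had solved under
the continuum hypothesis. The main lemma answers Miller's question about
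$F_\sig$-sets. We also solve the paracompact problem for every exponent:
the least number of metrizable subspaces which can cover the $n$-th power
of a nonmetrizable paracompact space is exactly $\lceil n/2\rceil+1$.
In particular, the square in our example cannot be replaced by the cube.
\end{quote}

Question 4.1 of Balogh, Gruenhage, and Tkachuk \cite{bgt} has two parts:

\bigskip
If the square of a regular paracompact space is covered by two metrizable
subspaces, is the space itself metrizable? Is this so at least for
Lindel\"of spaces?

\bigskip
Miller \cite{miller} found a Lindel\"of counterexample under the continuum
hypothesis and a paracompact one under ${\mathfrak t}=\cc$. We show that
no extra hypothesis is needed (Theorem \ref{one}), and then determine what
happens in all finite powers of paracompact spaces (Theorems \ref{lower}
and \ref{upper}).

Everything below is proved in ZFC, and all spaces are regular and $T_1$.
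As in \cite{is}, let $m(Z)$ be the least number of metrizable subspaces
needed to cover $Z$. It is known that $m(Z^n)\leq n$ implies that $Z$ is
metrizable when $Z$ is compact or ccc (Tkachuk \cite{tk}), and when $Z$ is
pseudocompact or $Z^n$ is Lindel\"of \cite{bgt}.

\bigskip
\begin{theorem}\label{one}
There is a nonmetrizable regular Lindel\"of space $L$ such that $L^2$ is
the union of two metrizable subspaces. In fact, $m(L^n)\leq n$ for every
$n\geq 2$.
\end{theorem}

As in \cite{miller}, where the reduction is credited to Gruenhage, the
space comes from a pair of sets of reals. Write $\diag$ for the diagonal
of $2^\om\times 2^\om$.

\begin{lemma}\label{main}
There are disjoint sets $X,Y\sq 2^\om$ with $|X|=\om_1$ and an $F_\sig$
set $H\sq 2^\om\times 2^\om$ such that
\begin{enumerate}
\item $X\sm B$ is countable for every Borel set $B\supseteq Y$, and
\item $H\cap(X^2\cup Y^2)=X^2\sm\diag$.
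\end{enumerate}
\end{lemma}

By (1), $X$ is not $F_\sig$, or even Borel, in $X\cup Y$. By (2),
$X^2\sm\diag$ is $F_\sig$ in $X^2\cup Y^2$. The question at the end of
\cite{miller} asks for such a pair in ZFC.

The set $H$ will consist of the graphs of countably many continuous
functions and their inverses. That such a set can cover an uncountable
square is a theorem of Kubi\'s and Vejnar \cite{kv}, extending a classical
result of Sierpi\'nski, and we begin with a version of their construction.
The new point is the choice of $Y$.

\bigskip
\proof
Choose functions $g_j:\om_1\to\om_1$ for $j<\om$, without fixed points,
such that whenever $\al<\beta$ there is a $j$ with $g_j(\beta)=\al$. For
$s\in\om^{<\om}$ define $g^s$ by letting $g^\emptyset$ be the identity and
$g^{j^\frown s}=g^s\circ g_j$. Fix a one-to-one map $r:\om_1\to 2^\om$
whose range contains no Cantor set, for example a map into a Bernstein set.

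We work in $K=(2^\om)^{\om^{<\om}}$, which is homeomorphic to $2^\om$.
Define points $x_\beta\in K$ and continuous maps $f_j:K\to K$ by
$$x_\beta(s)=r(g^s(\beta))\quad\mbox{and}\quad f_j(z)(s)=z(j^\frown s).$$
Then $f_j(x_\beta)=x_{g_j(\beta)}$. Put $X=\{x_\beta:\beta<\om_1\}$ and
$$H=\{(u,v)\in K^2: \exists j\;\;(f_j(u)=v\mbox{ or }f_j(v)=u)\}.$$
Since $x_\beta(\emptyset)=r(\beta)$, the $x_\beta$ are distinct, and the
continuous map $z\mapsto z(\emptyset)$ takes $X$ one-to-one onto the range
of $r$. Hence $X$ contains no Cantor set. Each $f_j$ maps $X$ into $X$ and
fixes no point of $X$. The set $H$ is $F_\sig$ and
$H\cap X^2=X^2\sm\diag$.

\bigskip\noindent
Claim. If $B\sq K$ is Borel and $B\cap X$ is uncountable, then there is a
Cantor set $P\sq B$ such that $|P\cap f_j^{-1}(y)|\leq 1$ for all $j<\om$
and all $y\in K\sm X$.

\bigskip
Give $K$ a finer Polish topology in which $B$ is closed (Kechris
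\cite[13.1]{kechris}). We use this topology until the Claim is proved,
except on the range of the $f_j$, so these maps remain continuous. The
condensation points of $B\cap X$ which belong to $B\cap X$ form a nonempty
set without isolated points. Let $C$ be its closure. Then $C\sq B$ is a
nonempty perfect Polish space in which $X\cap C$ is dense.

Let $O_j$ be the union of all relatively open subsets of $C$ on which $f_j$
is constant. Every nonempty one meets $X$, so $f_j(O_j)\sq X$. The set
$$R_j=\{(u,v)\in (C\sm O_j)^2: f_j(u)=f_j(v)\}$$
is closed in $C^2$. It has empty interior, because if it contained a
nonempty open rectangle $U\times V$, then $f_j$ would be constant on $U$,
giving $U\sq O_j$. So $\bigcup_j R_j$ is meager in $C^2$. By Mycielski's
theorem \cite[19.1]{kechris} there is a Cantor set $P\sq C$ such that no
pair of distinct points of $P$ lies in $\bigcup_j R_j$. Being compact, $P$
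is also a Cantor set in the original topology. If $u,v\in P$ and
$f_j(u)=f_j(v)\notin X$, then $u,v\notin O_j$, so $(u,v)\in R_j$ and $u=v$.
This proves the Claim.

\bigskip
List as $\langle B_\xi:\xi<\cc\rangle$ the Borel subsets of $K$ which have
uncountable intersection with $X$. The set
$E=\{z:\exists j\; f_j(z)=z\}$ is Borel and misses $X$, so the Claim
applies to $B_\xi\sm E$ and gives a Cantor set $P_\xi$. Now $P_\xi$ splits
into $\cc$ disjoint Cantor sets, none of them contained in $X$. Hence
$|P_\xi\sm X|=\cc$. By recursion choose $y_\xi\in P_\xi\sm X$ so that
$$y_\xi\neq f_j(y_\eta)\quad\mbox{and}\quad f_j(y_\xi)\neq y_\eta
\qquad\mbox{for all }\eta<\xi\mbox{ and }j<\om.$$
Since $y_\eta\notin X$, each pair $(\eta,j)$ rules out at most two points
of $P_\xi$. So fewer than $\cc$ points are ruled out, and the choice is
possible.

Let $Y=\{y_\xi:\xi<\cc\}$. By construction, and because $Y$ misses $E$, we
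have $H\cap Y^2=\emptyset$. This gives (2). If $B$ is Borel and $X\sm B$ is
uncountable, then $K\sm B$ is some $B_\xi$, and $y_\xi\notin B$. This
gives (1).
\qed

\bigskip
For a metrizable space $M$ and $X\sq M$, let $M(X)$ be obtained from $M$ by
declaring every subset of $X$ to be open. The space $M(X)$ is regular and
paracompact, and it is metrizable exactly when $X$ is $F_\sig$ in $M$
(Engelking \cite[5.1.22 and 5.5.2]{engel}). We need a criterion for
subspaces of its powers.

\begin{prop}\label{prop}
A subspace $A$ of $M(X)^n$ is metrizable iff each of the sets
$$A[i]=\{z\in A: z_i\in X\}\qquad(1\leq i\leq n)$$
is a cozero set of $A$.
\end{prop}

\proof
The sets $A[i]$ are open in $A$, so the condition is necessary. Conversely,
if it holds, write $A[i]=\bigcup_{k<\om}G_{ik}$ where $G_{ik}$ is open in
$A$ and its closure in $A$ is contained in $A[i]$. For fixed $i$ and $k$,
the open sets
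$$\{z\in G_{ik}: z_i=x\}\qquad (x\in X)$$
form a discrete family in $A$. Indeed, a point $w\in A[i]$ has the
neighborhood $\{z\in A:z_i=w_i\}$, and any other point of $A$ has a
neighborhood missing $G_{ik}$. These families, together with the trace on
$A$ of a $\sig$-discrete base of $M^n$, form a $\sig$-discrete subbase of
$A$. Its finite intersections form a $\sig$-discrete base. A regular space
with such a base is metrizable by Bing's theorem \cite[4.4.8]{engel}.
\qed

\bigskip
Take $X$, $Y$, and $H$ from Lemma \ref{main}, let $M=X\cup Y\sq 2^\om$, and
let $L=M(X)$. This is Miller's construction applied to the new sets.

\bigskip\noindent
$L$ is Lindel\"of and not metrizable. Given an open cover of $L$, the
$M$-interiors of countably many of its members cover $Y$. By Lemma
\ref{main}(1) they leave only countably many points uncovered, so $L$ is
Lindel\"of. Since $L$ has uncountably many isolated points, it is not
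separable, and so it cannot be metrizable.

\bigskip\noindent
$L^n$ is covered by $n$ metrizable subspaces if $n\geq 2$. For $z\in L^n$
let
$$S(z)=\{z_1,\ldots,z_n\}\cap X,$$
and let $D_j=\{z:|S(z)|=j\}$ for $0\leq j\leq n$. Each $z$ has a
neighborhood consisting of those $w$ such that $w_i=z_i$ when $z_i\in X$,
and $w_i\notin S(z)$ when $z_i\notin X$. For such $w$ we have
$S(w)\supseteq S(z)$, and equality holds only if
$\{i:w_i\in X\}=\{i:z_i\in X\}$. Therefore
\begin{quote}
$(*)$\quad on each $D_j$, both $S(z)$ and $\{i:z_i\in X\}$ are locally
constant functions of $z$.
\end{quote}
So every $D_j[i]$ is clopen in $D_j$, and $D_j$ is metrizable by
Proposition \ref{prop}.

It remains to see that $A=D_0\cup D_2$ is metrizable. Write
$H=\bigcup_kH_k$ with each $H_k$ closed, and put
$$G_k=\{z\in D_2: S(z)^2\cap H_k\neq\emptyset\}.$$
By Lemma \ref{main}(2) these sets cover $D_2$. By $(*)$ they are clopen in
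$D_2$, which is open in $A$. Also $G_k$ is contained in the closed set
$\{z:\exists i,l\;\,(z_i,z_l)\in H_k\}$, which misses $D_0=Y^n$. So $G_k$
is clopen in $A$. It follows that $A[i]=\bigcup_k(G_k\cap D_2[i])$ is a
countable union of clopen subsets of $A$, hence a cozero set, and
Proposition \ref{prop} applies.

Thus $D_0\cup D_2,D_1,D_3,\ldots,D_n$ are the $n$ subspaces required in
Theorem~\ref{one}.
\qed

\bigskip
In \cite{bgt} there is a nonmetrizable Tychonoff space all of whose finite
powers are unions of two metrizable subspaces. One might hope for a
Lindel\"of space with this property. The next Theorem shows that even for
paracompact spaces this already fails at the cube.

\bigskip
\begin{theorem}\label{lower}
For $k\geq1$, a product of $2k-1$ nonmetrizable paracompact spaces is never
the union of $k$ metrizable subspaces. Hence
$$m(Z^n)\geq\lceil n/2\rceil+1$$
for every nonmetrizable paracompact space $Z$ and every $n\geq 1$.
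\end{theorem}

We use three classical facts, all in \cite[Chapter 5]{engel}.
Paracompactness is inherited by $F_\sig$ subspaces. A locally metrizable
paracompact space is metrizable (Smirnov). A paracompact space is
metrizable if it has a development, i.e., countably many open covers such
that the stars of each point form a base at that point (Bing).

Let $N(Z)$ be the closed set of points of $Z$ which have no metrizable
neighborhood. If $Z$ is paracompact and nonmetrizable, then $N(Z)$ is
nonempty, and every closed neighborhood of a point of $N(Z)$ is again
paracompact and nonmetrizable.

\begin{lemma}\label{drop}
Let $Z$ be a nonmetrizable paracompact space, let $R$ be first countable,
and let $p\in S\sq R$. Suppose that $A_c$, for $c$ in a finite index set,
are metrizable subspaces of $Z\times R$ such that
\begin{enumerate}
\item the $A_c$ cover $Z\times\{p\}$, and
\item $Z\times S\sq\cl{A_c}$ for every $c$.
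\end{enumerate}
Then there are $y\in N(Z)$, an index $c$, and a neighborhood $U$ of $p$
such that $A_c$ misses $\{y\}\times(S\cap U)$.
\end{lemma}

\proof
Suppose not. We will find a development of $Z$. Let $N=N(Z)$, let
$U_1\supseteq U_2\supseteq\cdots$ be an open base at $p$, and fix a
compatible metric on each $A_c$. Let $\GG_{c,j}$ consist of all open
$V\sq Z$ which meet $N$ and for which there is an open $G\sq U_j$ such that
$$G\cap S\neq\emptyset\quad\mbox{and}\quad
{\rm diam}\,((V\times G)\cap A_c)<1/j.$$
Every $\GG_{c,j}$ covers $N$. For if $y\in N$, then by our supposition
$(y,w)\in A_c$ for some $w\in S\cap U_j$, and we can take a small
rectangle $V\times G$ around $(y,w)$.

\bigskip\noindent
Claim. For every $z\in Z$ and open $O\ni z$ there are $c$ and $j$ such
that every member of $\GG_{c,j}$ containing $z$ is a subset of $O$.

\bigskip
Take $c$ with $(z,p)\in A_c$ and an open $O'$ with
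$z\in O'\sq\cl{O'}\sq O$. Write $B(\eps)$ for the open $\eps$-ball around
$(z,p)$ in $A_c$. Choose $\eps>0$ with $B(2\eps)\sq O'\times R$. Then
choose $j>1/\eps$ and an open $V'\ni z$ with
$(V'\times U_j)\cap A_c\sq B(\eps)$.

Suppose $z\in V\in\GG_{c,j}$, as witnessed by $G$, and pick
$w\in G\cap S$. By (2), the neighborhood $(V\cap V')\times G$ of $(z,w)$
meets $A_c$. So $(V\times G)\cap A_c$ meets $B(\eps)$, and is therefore
contained in $B(2\eps)$. Using (2) again,
$$V\times\{w\}\sq\cl{(V\times G)\cap A_c}\sq\cl{O'}\times R.$$
Thus $V\sq O$, which proves the Claim.

\bigskip
The closed sets $F_{c,j}=Z\sm\bigcup\GG_{c,j}$ miss $N$. They cover
$Z\sm N$, by the Claim with $O=Z\sm N$, since all members of $\GG_{c,j}$
meet $N$. So the open set $Z\sm N$ is $F_\sig$, hence paracompact. As it is
locally metrizable, it has a compatible metric $d$. Now consider, for all
$c$, $j$, and $l\geq 1$, the open covers $\GG_{c,j}\cup\{Z\sm N\}$ and
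$$\{Z\sm F_{c,j}\}\cup
\{V\sq Z\sm N: V\mbox{ is open and of $d$-diameter}<1/l\}.$$
By the Claim, the covers of the first kind give arbitrarily small stars at
each point of $N$. Those of the second kind do so at each point of
$F_{c,j}$. So $Z$ has a development and is metrizable, a contradiction.
\qed

\bigskip
We prove Theorem \ref{lower} by induction on $k$, the case $k=1$ being
trivial. Let $k\geq2$ and $n=2k-1$, and suppose that
$$Z_1\times\cdots\times Z_n=A_1\cup\cdots\cup A_k,$$
where the $Z_i$ are nonmetrizable and paracompact and the $A_c$ are
metrizable. Call the $i$-th coordinate of a point $z$ {\em tame} if
$z_i\notin N(Z_i)$.

\bigskip\noindent
A point with at most two tame coordinates lies in every $\cl{A_c}$.
Otherwise some product of closed neighborhoods of its coordinates misses
$A_c$, and so is covered by $k-1$ metrizable subspaces. But at least
$n-2=2(k-1)-1$ of these neighborhoods are nonmetrizable and paracompact,
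contrary to the induction hypothesis.

\bigskip\noindent
Each $Z_i$ is first countable. Extend a given point of $Z_i$ to a point $q$
of the product none of whose other coordinates is tame, and take $c$ with
$q\in A_c$. In a regular space, a point of a dense subspace has the same
character in the subspace as in the whole space. So $q$ has a countable
base in $\cl{A_c}$. By the previous paragraph, $\cl{A_c}$ contains the copy
of $Z_i$ through $q$.

\bigskip\noindent
The sets $A_c$ can be removed one at a time. Let $T$ be the set of points
with at most one tame coordinate, and fix $p_i\in N(Z_i)$. By recursion on
$t\leq k$ we choose points $y_i\in N(Z_i)$ for $1\leq i\leq t$, distinct
indices $c_1,\ldots,c_t$, and open sets $V_i\ni p_i$ for $i>t$ such that
$$A_{c_1},\ldots,A_{c_t}\quad\mbox{all miss}\quad
T\cap\Bigl(\{(y_1,\ldots,y_t)\}\times\prod_{i>t}V_i\Bigr).$$
For $t=0$ take $V_i=Z_i$. Given stage $t<k$, choose an open $V$ with
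$p_{t+1}\in V\sq\cl V\sq V_{t+1}$. Put
$$Z=\cl V,\qquad R=\prod_{i\neq t+1}Z_i,\qquad
p=(y_1,\ldots,y_t,p_{t+2},\ldots,p_n),$$
and regard $Z\times R$ as a subspace of the whole product. Let $S$ be the
set of points of $R$ which begin with $y_1,\ldots,y_t$ and have at most one
tame coordinate.

We apply Lemma \ref{drop} to the sets $A_c\cap(Z\times R)$ for
$c\notin\{c_1,\ldots,c_t\}$. They cover $Z\times\{p\}$, because
$A_{c_1},\ldots,A_{c_t}$ miss it. Points of $V\times S$ have at most two
tame coordinates and $V\times R$ is open, so the closure of
$A_c\cap(Z\times R)$ contains $V\times S$, and hence $Z\times S$. The Lemma
gives a point $y_{t+1}\in N(Z)\sq N(Z_{t+1})$, a new index $c_{t+1}$, and a
neighborhood $U$ of $p$ such that $A_{c_{t+1}}$ misses
$\{y_{t+1}\}\times(S\cap U)$. To complete stage $t+1$, shrink the $V_i$ for
$i>t+1$ so that
$$\{(y_1,\ldots,y_t)\}\times\prod_{i>t+1}V_i\sq U.$$

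At the end, the point $(y_1,\ldots,y_k,p_{k+1},\ldots,p_n)$ belongs to no
$A_c$. This contradiction proves the first statement of Theorem
\ref{lower}. For the second, take $k=\lceil n/2\rceil$ and note that
$Z^{2k-1}$ embeds in $Z^n$.
\qed

\bigskip
The bound in Theorem \ref{lower} is attained for all $n$ by a single space.

\bigskip
\begin{theorem}\label{upper}
There is a nonmetrizable paracompact space $Z$ such that
$$m(Z^n)=\lceil n/2\rceil+1\quad\mbox{for every }n\geq1.$$
\end{theorem}

From now on let $M=\om_1^\om$, the countable power of the discrete space
$\om_1$. For each countable limit ordinal $\del>0$ choose a strictly
increasing $x_\del\in M$ with supremum $\del$, and let $X$ be the set of
all $x_\del$. This set is due to Stone \cite{stone}. It is not $F_\sig$ in
$M$ (see the Appendix), so $Z=M(X)$ is paracompact and not metrizable.

For $u\in M$ let $h(u)=\sup_ku(k)$, and put
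$$W=\{(x,u)\in X\times Z: h(x)<h(u)\}.$$
If $x,x'\in X$ are distinct, then $(x,x')\in W$ or $(x',x)\in W$. Moreover,
$W$ is a countable union of clopen subsets of $Z^2$. To see this, for
$\om<\al<\om_1$ list the countable set $\{x\in X:h(x)<\al\}$ as
$\{e_\al(j):j<\om\}$. Then $W$ is the union of the sets
$$W_{k,j}=\{(x,u):u(k)>\om\mbox{ and }x=e_{u(k)}(j)\}.$$
For fixed $k$ the open sets $Z\times\{u:u(k)=\al\}$ partition $Z^2$, and
$W_{k,j}$ meets each of them in a clopen set. So $W_{k,j}$ is clopen.

For the sake of an induction we prove a stronger statement, in which some
coordinates are grouped in pairs and the rest are single.

\begin{lemma}\label{cover}
Let $p,r\geq0$ and $n=2p+r$, and write the points of $Z^n$ as
$$z=(a_1,b_1,\ldots,a_p,b_p,u_1,\ldots,u_r).$$
Then $Z^n$ is the union of metrizable subspaces $P_1,\ldots,P_p$ and
$Q_0,\ldots,Q_r$ such that
\begin{enumerate}
\item if $z\in P_j$, then the set $\{a_j,b_j\}\cap X$ has exactly one
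element (we allow $a_j=b_j$),
\item if $z\in Q_s$ and $s>0$, then $u_s\notin X$, and
\item if $z\in Q_s$ and $s<r$, then $u_{s+1}\in X$.
\end{enumerate}
\end{lemma}

\proof
Use induction on $n$. If $n=0$, let $Q_0$ be the one-point space. For
$n>0$ let
$$\Omega=\{z\in Z^n:\exists i,l\;\,(z_i,z_l)\in W\}
\quad\mbox{and}\quad T=Z^n\sm\Omega.$$
At most one element of $X$ occurs among the coordinates of a point of $T$,
though it may occur several times. Enumerate the clopen sets
$\{z:(z_i,z_l)\in W_{k,j}\}$ in type $\om$ and subtract from each one its
predecessors. This partitions $\Omega$ into countably many clopen subsets
$C$ of $Z^n$, each of which has a coordinate $i$ such that $z_i\in X$ for
all $z\in C$.

\bigskip\noindent
The definition on a piece $C$. Fix such a coordinate $i$, and let
$\pi:C\to Z^{n-1}$ delete it. If $B\sq Z^{n-1}$ is metrizable, then so is
$\pi^{-1}(B)$, since it embeds in $X\times B$ with $X$ discrete. We apply
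the induction hypothesis to $Z^{n-1}$, with the coordinates grouped as
below, and write $P'_l$ and $Q'_l$ for the preimages under $\pi$ of the
resulting sets.

Suppose first that the deleted coordinate belongs to the $j$-th pair. By
symmetry say it is $a_j$. Keep the other $p-1$ pairs, with their indices,
and take $u_1,\ldots,u_r,b_j$ as the single coordinates. On $C$ let
$$P_l=P'_l\;\;(l\neq j),\qquad P_j=Q'_{r+1},\qquad Q_l=Q'_l\;\;(l\leq r).$$
On $Q'_{r+1}$ we have $a_j\in X$ and $b_j\notin X$, so (1) holds for $P_j$.
The other requirements are inherited.

Suppose next that the deleted coordinate is $u_s$. Keep all the pairs, and
keep the other $r-1$ single coordinates in their order. On $C$ let
$P_l=P'_l$ for all $l$ and
$$Q_l=Q'_l\;\;(l<s),\qquad Q_s=\emptyset,\qquad Q_l=Q'_{l-1}\;\;(l>s).$$
Requirement (3) for $Q_{s-1}$ holds because $u_s\in X$ throughout $C$.
Again the other requirements are inherited.

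\bigskip\noindent
The definition on $T$. Let $z\in T$. If some $u_s$ is in $X$, take the
least such $s$ and put $z$ in $Q_{s-1}$. If not, but some pair
$\{a_j,b_j\}$ meets $X$, take the least such $j$ and put $z$ in $P_j$. If
no coordinate of $z$ is in $X$, put $z$ in $Q_r$. In each case (1)--(3)
hold.

\bigskip\noindent
The resulting sets are metrizable. Let $A$ be one of them and let $i$ be
any coordinate. By Proposition \ref{prop} it is enough to show that $A[i]$
is a cozero set of $A$. For each piece $C$, the set $A\cap C$ is metrizable
and clopen in $A$, so its open subset $A[i]\cap C$ is a cozero set of $A$.
There are countably many pieces, so $A[i]\cap\Omega$ is a cozero set of
$A$. If $A=Q_r$, then $A[i]\cap T$ is empty and we are done.

Otherwise there is a locally constant map $\varphi:A\to X$ such that
$\varphi(z)$ is always one of the coordinates of $z$. For $A=Q_s$ with
$s<r$, take $\varphi(z)=u_{s+1}$, using (3). For $A=P_j$, take the unique
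element of $\{a_j,b_j\}\cap X$, using (1). In both cases $\varphi$ is
locally constant because a coordinate which lies in $X$ keeps its value on
a neighborhood. Now
$$E=\{z\in A:z_i=\varphi(z)\}$$
is clopen in $A$ and contained in $A[i]$. It contains $A[i]\cap T$, because
two distinct elements of $X$ cannot both be coordinates of a point of $T$.
Hence $A[i]=E\cup(A[i]\cap\Omega)$ is a cozero set of $A$.
\qed

\bigskip
Taking $r=0$ and $r=1$ in Lemma \ref{cover} gives $m(Z^{2p})\leq p+1$ and
$m(Z^{2p+1})\leq p+2$. The reverse inequalities come from Theorem
\ref{lower}, and Theorem \ref{upper} follows.
\qed

\bigskip
Remark. By Theorem \ref{lower}, the Lindel\"of space of Theorem \ref{one}
has $m(L^2)=2$ and $m(L^3)=3$, and these values are the least possible. For
$n\geq4$ our results place the least possible value for Lindel\"of spaces
between $\lceil n/2\rceil+1$ and $n$, but do not determine it, since the
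space of Theorem \ref{upper} is not Lindel\"of.

\begin{question}
For $n\geq4$, what is the least value of $m(L^n)$ as $L$ ranges over the
nonmetrizable regular Lindel\"of spaces?
\end{question}

\newpage

\begin{center}
Appendix
\end{center}

For completeness we prove the known fact used in Theorem \ref{upper}.

\begin{quote}
The set $X$ of all $x_\del$ is not $F_\sig$ in $\om_1^\om$.
(Stone \cite{stone})
\end{quote}

\proof
Otherwise some closed set $F\sq X$ contains $x_\del$ for a stationary set
of $\del$. Call $s\in\om_1^{<\om}$ large if
$$E_s=\{\del: x_\del\in F\mbox{ and }x_\del\mbox{ extends }s\}$$
is stationary. The empty sequence is large.

Let $s$ be large and $\al<\om_1$. For each $\del\in E_s$ above $\al$ choose
a finite initial segment $t_\del$ of $x_\del$ which extends $s$ and has an
entry above $\al$. All entries of $t_\del$ are below $\del$. By fixing the
length on a stationary set and then applying the pressing down lemma to
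each entry, we find a stationary set on which $t_\del$ is constant. So $s$
has a large extension with an entry above $\al$. As $\al$ was arbitrary,
$s$ has uncountably many large extensions, and hence two incompatible ones.

We can therefore build a binary splitting tree of large sequences. Its
branches give uncountably many points, and they lie in $F$ because $F$ is
closed. Only countably many ordinals occur in the tree, so the suprema of
these points are bounded below $\om_1$. But only countably many points of
$X$ have supremum below a given countable ordinal, a contradiction.
\qed

\end{document}
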